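\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf Edge-spectral supersaturation beyond the threshold:\\ Color-critical graphs and a clique density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $\chi(F)=r+1\ge4$, and let $G$ be an $m$-edge graph whose spectral radius satisfies $\rho^2(G)\ge(1-1/r)2m+q$. Fang, Lin and Zhai found the asymptotically sharp lower bound on the number of copies of $F$ in $G$ for $q=0$. Chen and Li found the sharp linear rate when $q/\sqrt m$ is small, and left larger $q$ open. We obtain the asymptotically sharp bound throughout the range $q=o(m)$, in terms of an optimization problem depending only on $F$. The bound is in general nonlinear on the scale $q=\Theta(\sqrt m)$. Beyond this scale it is linear again, with a slope that can be strictly smaller.

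For cliques we settle the whole range. For every $s\ge4$ we prove a lower bound on the number of copies of $K_s$ in terms of $m$ and $\rho(G)$. It holds for all $m$, has no error term, and is asymptotically attained at every value of $\rho^2(G)/2m$. In the nontrivial cases, equality holds exactly for the complete multipartite graphs in which all parts but at most one smaller part have the same size. This is the edge-spectral counterpart of the clique density theorem.
\end{abstract}

\section{Introduction}

Supersaturation problems ask how quickly copies of a graph $F$ accumulate once the extremal threshold for $F$ has been passed. Write $N_F(G)$ for the number of copies of $F$ in $G$, and $T_{n,r}$ for the $r$-partite Tur\'an graph of order $n$. A graph is \emph{color-critical} if its chromatic number drops when some edge is removed. For such a graph $F$ of order $f$ with $\chi(F)=r+1$, one edge added to $T_{n,r}$ creates $(\alpha_F+o(1))n^{f-2}$ copies of $F$, where $\alpha_F>0$. Mubayi \cite{Mub} proved that each of the first $\delta_Fn$ edges above $e(T_{n,r})$ forces this many copies, and Pikhurko and Yilma \cite{PY} went on to an excess of $o(n^2)$ edges. For cliques, the answer at every edge density was conjectured by Lov\'asz and Simonovits \cite{LS} and proved by Razborov \cite{Raz}, Nikiforov \cite{Nik11} and Reiher \cite{Rei}.

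In the edge-spectral setting, one prescribes the size $m$ and the spectral radius $\rho(G)$, and the order is unrestricted. The threshold comes from the following theorem.

\begin{thm}[Nikiforov \cite{Nik02,Nik09}]\label{thm:nik}
If $r\ge3$ and $G$ is a $K_{r+1}$-free graph with $m\ge1$ edges, then $\rho^2(G)\le(1-\frac1r)2m$. Equality holds exactly when $G$ is, apart from isolated vertices, a regular complete $r$-partite graph.
\end{thm}

We call $q(G):=\rho^2(G)-(1-\frac1r)2e(G)$ the \emph{surplus} of $G$, and put
\[
p:=\sqrt{\frac{2m}{r(r-1)}},\qquad \kappa_F:=r^{f-2}\alpha_F .
\]
Thus $p$ is the part size of a regular complete $r$-partite graph with $m$ edges, and the threshold is $\rho(G)=(r-1)p$.

Clique counts under spectral conditions were studied by Bollob\'as and Nikiforov \cite{BN}, Ning and Zhai \cite{NZ}, and Li, Liu and Zhang \cite{LLZ}. For general color-critical graphs the two best results are as follows.

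\begin{thm}[Fang--Lin--Zhai \cite{FLZ}]\label{thm:flz}
Let $F$ be color-critical of order $f$ with $\chi(F)=r+1\ge4$. If $G$ has $m$ edges, no isolated vertices and $q(G)\ge0$, then $N_F(G)\ge(1-o(1))\kappa_Fp^{f-2}$, unless $G$ is a regular complete $r$-partite graph.
\end{thm}

\begin{thm}[Chen--Li \cite{CL}]\label{thm:cl}
Let $F$ be as above. For every $\eta>0$ there is $C_0>0$ such that, for fixed $0<C\le C_0$ and large $m$, every $m$-edge graph with $\rho(G)\ge(r-1)p+C$ satisfies $N_F(G)\ge(1-\eta)r\kappa_FCp^{f-1}$. The constant $r\kappa_F$ is best possible as $C\to0$.
\end{thm}

Theorem \ref{thm:cl} concerns a surplus that is a small multiple of $\sqrt m$. Chen and Li observed that the count is no longer linear when $C$ is bounded away from zero, and noted that the range $\delta\sqrt m\le q\le\varepsilon m$ is not understood. The general question is raised in the concluding section of \cite{FLZ}.

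\begin{prob}[\cite{FLZ,CL}]\label{prob}
Determine the least number of copies of $F$ as a function of the size and the surplus.
\end{prob}

We answer this asymptotically for all color-critical $F$ with $\chi(F)\ge4$ when the surplus is $o(m)$, and for cliques in the whole range.

\subsection{Color-critical graphs with sublinear surplus}

Let $\bm\theta\in[0,1]^r$ and $|\bm\theta|:=\sum_i\theta_i$. Add to $T_{rp,r}$ a vertex joined to a $\theta_i$-fraction of the $i$th part, for each $i$. This creates about $P_F(\bm\theta)p^{f-1}$ copies of $F$ and changes the surplus by about $\frac{2p}{r}g(\bm\theta)$, where
\[
P_F(\bm\theta):=\frac1{|\Aut(F)|}\sum_{u\in V(F)}\sum_{\phi}\prod_{w\in N(u)}\theta_{\phi(w)},
\qquad g(\bm\theta):=|\bm\theta|\big(|\bm\theta|-r+1\big).
\]
Here $\phi$ runs over the proper colorings of $F-u$ with colors in $[r]$. The polynomial $P_F$ comes from \cite{PY}. Let $\Theta:=\{\bm\theta\in[0,1]^r:|\bm\theta|>r-1\}$, and for $\tau\ge0$ define
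\[
\psi_F(\tau):=\inf\Big\{\sum_{j=1}^kP_F(\bm\theta^j):\ k\ge0,\ \bm\theta^j\in\Theta,\ \sum_{j=1}^kg(\bm\theta^j)\ge\tau\Big\},
\qquad \mu_F:=\inf_{\bm\theta\in\Theta}\frac{P_F(\bm\theta)}{g(\bm\theta)}.
\]
We will see that $\mu_F>0$, and that $\psi_F(\tau)/\tau$ tends to $\kappa_F/(r-1)$ as $\tau\to0$ and to $\mu_F$ as $\tau\to\infty$.

\begin{thm}\label{thm:main}
Let $F$ be a color-critical graph of order $f$ with $\chi(F)=r+1\ge4$, and let $\varepsilon>0$.

{\rm(i)} There are $\delta>0$ and $m_0$ such that, if $m\ge m_0$ and $0<q\le\delta m$, then every $m$-edge graph $G$ with $q(G)\ge q$ satisfies
\[
N_F(G)\ge(1-\varepsilon)\,p^{f-1}\,\psi_F\Big(\frac{rq}{2p}\Big).
\]

{\rm(ii)} Fix $q\ge0$ and let $\ell_q:=\max\{1,\lceil\frac{rq}{2(r-1)}\rceil\}$. For large $m$, every $m$-edge graph $G$ with no isolated vertices and $q(G)\ge q$ satisfies $N_F(G)\ge(1-\varepsilon)\ell_q\kappa_Fp^{f-2}$, unless $G$ is a regular complete $r$-partite graph.

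{\rm(iii)} These bounds are asymptotically optimal: {\rm(ii)} for each fixed $q$, and {\rm(i)} whenever $q=q(m)\to\infty$ and $q=o(m)$. That is, they are attained up to a factor $1+o(1)$ by graphs with $(1+o(1))m$ edges and surplus at least $q$. If $q/\sqrt m\to\infty$, these graphs can be taken to have exactly $m$ edges.
\end{thm}

Theorem \ref{thm:flz} is the case $q=0$ of (ii), and Theorem \ref{thm:cl} corresponds to $\tau\to0$. The following consequences describe the ranges that were open.

\begin{cor}\label{cor:ranges}
Let $F$ be as in Theorem \ref{thm:main}.

{\rm(i)} For every fixed $C>0$,
\[
\liminf_{m\to\infty}\ p^{-(f-1)}\min\big\{N_F(G):e(G)=m,\ \rho(G)\ge(r-1)p+C\big\}=\psi_F\big(r(r-1)C\big).
\]

{\rm(ii)} If $q/\sqrt m\to\infty$ and $q=o(m)$, then
\[
\min\big\{N_F(G):e(G)=m,\ q(G)\ge q\big\}=\Big(\frac{r\mu_F}2+o(1)\Big)\,q\,p^{f-2}.
\]
\end{cor}

For $F=K_{r+1}$ we have $\kappa_F=1$, $\mu_F=1/r$, and
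\begin{equation}\label{eq:psiK}
\psi_{K_{r+1}}\big(kr+t(t+r-1)\big)=k+t\qquad(k=0,1,2,\dots,\ \ 0\le t<1).
\end{equation}
So the number of copies of $K_{r+1}$ per unit of surplus falls from $\frac r{2(r-1)}p^{r-1}$ in Theorem \ref{thm:cl} to $\frac12p^{r-1}$.

\subsection{An edge-spectral clique density theorem}

Write $k_s(G):=N_{K_s}(G)$. Let $G$ have $m\ge1$ edges and spectral radius $\rho\ge\sqrt m$. Since $\rho^2<2m$, there is a unique integer $r\ge2$ with
\begin{equation}\label{eq:r}
1-\frac1r\le\frac{\rho^2}{2m}<1-\frac1{r+1}.
\end{equation}
Define
\begin{equation}\label{eq:ab}
a:=\frac1r\left(\rho+\sqrt{\frac{2rm-(r+1)\rho^2}{r-1}}\right),\qquad b:=\frac{\rho\,\big(\rho-(r-1)a\big)}{ra}.
\end{equation}
Then $0\le b<a$. These are the real part sizes for which the complete multipartite graph $K_{a,\dots,a,b}$, with $r$ parts of size $a$, has size $m$ and spectral radius $\rho$.

\begin{thm}\label{thm:clique}
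With this notation, for every $s\ge4$ we have
\[
k_s(G)\ge\binom rs a^s+\binom r{s-1}a^{s-1}b .
\]
For $4\le s\le r+1$, equality holds if and only if $a,b$ are integers and $G$ is $K_{a,\dots,a,b}$ apart from isolated vertices. {\rm(}For $s\ge r+2$ the bound is zero.{\rm)}
\end{thm}

For example, if $\frac43m\le\rho^2<\frac32m$, then $k_4(G)\ge\frac13a^2\rho(\rho-2a)$ with $a=\frac13(\rho+\sqrt{3m-2\rho^2})$. The case $s=r+1$, $b=0$ contains the equality statement of Theorem \ref{thm:nik}. For $\xi\in(\frac12,1)$, let $\varphi_s(\xi)$ be the value of the bound at $m=1$ and $\rho=\sqrt{2\xi}$.

\begin{cor}\label{cor:density}
For fixed $s\ge4$ and $\xi\in(\frac12,1)$,
\[
\min\big\{k_s(G):e(G)=m,\ \rho^2(G)\ge2\xi m\big\}=\big(\varphi_s(\xi)+o(1)\big)m^{s/2}.
\]
\end{cor}

Triangles behave differently, and for them the corresponding statement is elementary. The traces of $A(G)^2$ and $A(G)^3$ give $6k_3(G)\ge\rho^3-(2m-\rho^2)^{3/2}$. This is asymptotically attained for every $\xi$ by the join of a clique and an independent set.

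\subsection{An inequality among three clique counts}

The proof of Theorem \ref{thm:clique} combines three moments of the spectrum with a combinatorial inequality. For an integer $j\ge1$, let $B_j$ be the piecewise linear interpolation of the binomial coefficient:
\[
B_j(t):=\binom rj+(t-r)\binom r{j-1}\qquad(r\le t\le r+1,\ \ r=0,1,2,\dots).
\]
The bound in Theorem \ref{thm:clique} equals $a^sB_s(r+b/a)$.

\begin{thm}\label{thm:three}
Let $1\le i<j<s$ be integers, and let $t\ge s-1$ and $a>0$ be real. If $k_i(G)=a^iB_i(t)$ and $k_j(G)\ge a^jB_j(t)$, then $k_s(G)\ge a^sB_s(t)$. The conclusion is strict if the assumed inequality is strict.
\end{thm}

The case $i=1$, $j=2$ is the clique density theorem \cite{Rei}. The case $i=1$ in general is due to Ma, Wang and Zhu \cite{MWZ} and to Li, Liu and Zhang \cite{HLZ}. We need only $i=2$, which in asymptotic form is a recent theorem of Blekherman and Raymond \cite{BR}. We claim no novelty for these statements. To keep the paper self-contained, we include a short proof of all cases by the symmetrization of Zykov \cite{Zyk} and Bollob\'as \cite{Bol}.

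\section{Preliminaries}

\subsection{Properties of $\psi_F$}

Let $F$ be as in Theorem \ref{thm:main}. Call $(u,w,\phi)$ a \emph{critical triple} if $uw\in E(F)$ and $\phi:V(F)\to[r]$ is a proper coloring of $F-uw$ with $\phi(u)=\phi(w)=1$. Every embedding of $F$ into $T_{n,r}$ plus an edge uses that edge. Hence the number of critical triples is $|\Aut(F)|\kappa_F$; see also \cite{Mub}.

\begin{lem}\label{lem:psi}
{\rm(i)} If all coordinates of $\bm\theta\in[0,1]^r$ are at least $t$, then $P_F(\bm\theta)\ge\kappa_Ft^f$.

{\rm(ii)} We have $\mu_F>0$ and $\psi_F(\tau)\ge\mu_F\tau$. Moreover, $\psi_F(0)=0$ and
\[
\psi_F(\tau)\le\psi_F(\tau+\tau')\le\psi_F(\tau)+\frac{\kappa_F}{r-1}\tau'\qquad(\tau,\tau'\ge0).
\]

{\rm(iii)} The ratio $\psi_F(\tau)/\tau$ tends to $\kappa_F/(r-1)$ as $\tau\to0$, and to $\mu_F$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
The polynomial $P_F$ is symmetric, has non-negative coefficients, and has degree less than $f$. Since $F$ is not $r$-colorable, each monomial is divisible by $\theta_1\cdots\theta_r$. The terms that are linear in $\theta_1$ correspond to the critical triples, with $w$ the only neighbor of $u$ of color $1$. Hence their coefficients sum to $\kappa_F$. This gives (i), and also $P_F(t,1,\dots,1)=\kappa_Ft+O(t^2)$.

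Let $\bm\theta\in\Theta$ have least coordinate $t$. Then $|\bm\theta|\le r-1+t$, and all other coordinates are at least $1-t$. So
\begin{equation}\label{eq:ratio}
\frac{P_F(\bm\theta)}{g(\bm\theta)}\ge\frac{\kappa_Ft(1-t)^f}{t(r-1+t)}=\frac{\kappa_F(1-t)^f}{r-1+t}.
\end{equation}
Using \eqref{eq:ratio} for $t\le\frac12$, and (i) with $g\le r$ for $t>\frac12$, we get $\mu_F>0$.

By definition, $\psi_F$ is non-decreasing and subadditive, and $\psi_F(\tau)\ge\mu_F\tau$. Take $k$ copies of $(t,1,\dots,1)$ with $t=\tau'/((r-1)k)$, and let $k\to\infty$. This gives $\psi_F(\tau')\le\kappa_F\tau'/(r-1)$, and (ii) follows.

As $\tau\to0$, every vector in a nearly optimal list has $P_F(\bm\theta)=O(\tau)$. Its least coordinate therefore tends to $0$ by (i), and \eqref{eq:ratio} gives the first limit. For the second limit, repeat one vector whose ratio $P_F/g$ is close to $\mu_F$.
\end{proof}

For $F=K_{r+1}$ we have $P_F(\bm\theta)=\prod_i\theta_i\ge|\bm\theta|-r+1$, with equality at $(t,1,\dots,1)$. Thus $\psi_F(\tau)$ is the least value of $\sum t_j$ subject to $t_j\in[0,1]$ and $\sum t_j(t_j+r-1)\ge\tau$. By convexity we may take all but one of the $t_j$ equal to $1$, which proves \eqref{eq:psiK}.

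\subsection{Supersaturation, stability and light edges}

We use three results from \cite{FLZ}. Let $F$ have order $f$ and $\chi(F)=r+1\ge4$, and let $d(G,H):=|E(G)\triangle E(H)|$.

\begin{lem}[{\cite[Theorem 1.3]{FLZ}}]\label{lem:super}
For every $\varepsilon>0$ there is $\delta>0$ such that every graph $G$ of sufficiently large size $m$ with $\rho^2(G)\ge(1-\frac1r+\varepsilon)2m$ has $N_F(G)\ge\delta m^{f/2}$.
\end{lem}

\begin{lem}[{\cite[Theorem 1.4(i)]{FLZ}}]\label{lem:stab}
For every $\varepsilon>0$ there are $\eta,\delta>0$ with the following property. If $G$ has sufficiently large size $m$, $N_F(G)\le\eta m^{f/2}$ and $\rho^2(G)\ge(1-\frac1r-\delta)2m$, then $d(G,T)\le\varepsilon m$ for some $r$-partite Tur\'an graph $T$ with $V(T)\subseteq V(G)$.
\end{lem}

Given a non-negative unit eigenvector $\bm x$ for $\rho(G)$, an edge $uv$ is \emph{light} if $x_ux_v\le1/(8\sqrt{e(G)})$. The idea of deleting such edges is due to Nikiforov \cite{Nik21}.

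\begin{lem}[{\cite[Lemma 2.9(iii)]{FLZ}}]\label{lem:light}
If $G$ has no isolated vertices, no light edges, and $\rho^2(G)\ge\frac43e(G)$, then its minimum degree is at least $24^{-9}\sqrt{e(G)}$.
\end{lem}

\subsection{Two moment inequalities}

\begin{lem}\label{lem:trace}
Every graph $G$ with $m$ edges satisfies $\tr A(G)^4\le2m^2+12k_4(G)$.
\end{lem}

\begin{proof}
Let $P$, $M$ and $C$ count the two-edge paths, the two-edge matchings and the $4$-cycles of $G$. Then $\tr A(G)^4=2m+4P+8C$ and $m^2=m+2P+2M$, so $\tr A(G)^4-2m^2=8C-4M$. A set of four vertices spanning $j\le3$ perfect matchings spans $\binom j2$ four-cycles, and so contributes $8\binom j2-4j$. This is at most $0$ for $j\le2$. It equals $12$ for $j=3$, in which case the set is a clique.
\end{proof}

The next lemma is of a type familiar from information theory; compare \cite{HT}.

\begin{lem}\label{lem:power}
Let $k\ge1$ be an integer, let $0\le\nu<a$, and let $z_1,\dots,z_n\ge0$. Put $\Delta_j:=\sum_iz_i^j-ka^j-\nu^j$. If $\Delta_2=0$ and $\Delta_3\ge0$, then $\Delta_4\ge0$. If also $\Delta_4=0$, then the nonzero $z_i$ are exactly $k$ copies of $a$, together with $\nu$ if $\nu>0$.
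\end{lem}

\begin{proof}
For $t\ge0$ let $N(t):=|\{i:z_i>t\}|$. Let $N_0(t)$ equal $k+1$ on $[0,\nu)$, $k$ on $[\nu,a)$, and $0$ on $[a,\infty)$. With $D:=N-N_0$ we have $\Delta_j=j\int_0^\infty t^{j-1}D(t)\,dt$.

If $D(t)<0$ for some $t<a$, then $N(t)\le k$, and hence $D\le0$ on $[t,a)$. So there is $t_0\in[0,a]$ with $D\ge0$ on $[0,t_0)$, $D\le0$ on $(t_0,a)$, and $D\ge0$ on $[a,\infty)$. Therefore
\[
0\le\int_0^\infty t(t-t_0)(t-a)D(t)\,dt=\frac{\Delta_4}4-(t_0+a)\frac{\Delta_3}3+t_0a\frac{\Delta_2}2\le\frac{\Delta_4}4 .
\]
If $\Delta_4=0$, then $D=0$ almost everywhere, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

A \emph{weighting} of $G$ is a vector $\bm x\in[0,\infty)^{V(G)}$. Put $k_j(\bm x):=\sum_Q\prod_{v\in Q}x_v$, where $Q$ runs over the $j$-cliques of $G$. A weighting is \emph{balanced} if it is constant on a clique and zero elsewhere. Fix $\ell\ge2$ and write
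\[
\bm k(\bm x):=\big(k_{\ell-1}(\bm x),\,k_\ell(\bm x),\,k_{\ell+1}(\bm x)\big).
\]

\begin{lem}\label{lem:sym}
Let $\Pi\subset\mathbb R^3$ be a plane, and let $L$ be an affine function on $\mathbb R^3$. Let $S\subseteq\Pi$ be a closed set on which the first coordinate is bounded above and the second is at least a positive constant. Call $\bm x$ \emph{bad} if $\bm k(\bm x)\in S$ and $L(\bm k(\bm x))<0$. Suppose that, for every bad $\bm x$, the point $\bm k(\bm x)$ lies in the interior of $S$ relative to $\Pi$. If a bad weighting exists, then a balanced bad weighting exists.
\end{lem}

\begin{proof}
Consider a continuous path of weightings that starts at a bad one, keeps $\bm k$ in $\Pi$, and does not increase $L$. The set of times at which $\bm k\in S$ is closed, and by hypothesis it is open. Hence every weighting on such a path is bad.

Choose a bad $\bm x$ whose support $U$ is as small as possible. Each vertex of $U$ lies in an $(\ell-1)$-clique of $G[U]$, as otherwise its weight could be set to zero.

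Suppose that $u,v\in U$ are distinct and non-adjacent. Then $\bm k$ is affine in $(x_u,x_v)$, and both variables have positive coefficients in $k_{\ell-1}$. Through the current point there is a line on which $\bm k\in\Pi$. Move along it in a direction in which $L$ does not increase. The weighting stays bad, so $k_{\ell-1}$ stays bounded, and eventually $x_u$ or $x_v$ reaches zero. This contradicts the choice of $U$. Thus $U$ is a clique.

The weightings $\bm y$ supported in $U$ with $\bm k(\bm y)\in S$ form a compact set. Indeed, if $y_1\ge y_2\ge\cdots$, then $k_\ell(\bm y)\le\binom{|U|}\ell k_{\ell-1}(\bm y)y_\ell$ bounds $y_\ell$ from below, and then $y_1y_\ell^{\ell-2}\le k_{\ell-1}(\bm y)$ bounds $y_1$ from above. Let $\bm y$ minimize $L(\bm k(\bm y))$ on this set. It is bad, so its support is $U$.

Suppose that $y_u\ne y_v$ for some $u,v\in U$. Now $\bm k$ is affine in $(\sigma,\pi):=(y_u+y_v,\,y_uy_v)$, and this point is interior to the admissible region $\{\sigma\ge0,\ 0\le\pi\le\sigma^2/4\}$. Take a line through it on which $\bm k\in\Pi$. Since $\bm k(\bm y)$ is interior to $S$, minimality shows that $L$ is constant on this line. One of the two rays of the line avoids the convex set $\{\pi\ge\sigma^2/4\}$. Following that ray, we remain in the admissible region until $\pi=0$, and the weighting stays bad. By compactness we do reach $\pi=0$, which again contradicts the choice of $U$. Hence $\bm y$ is balanced.
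\end{proof}

For $t\ge\ell-1$, put $R_\ell(t):=B_\ell(t)^{1/\ell}\big/B_{\ell-1}(t)^{1/(\ell-1)}$. For an integer $r\ge j-1$ and $0<y<1$, we have
\[
\frac1j\,\frac{d}{dy}\log B_j(r+y)=\frac1{r+1-j(1-y)},
\]
which is strictly increasing in $j$. So $R_\ell$ is continuous and strictly increasing, with $R_\ell(\ell-1)=0$.

\begin{lem}\label{lem:consec}
If $t\ge\ell$, $k_{\ell-1}(\bm x)=B_{\ell-1}(t)$ and $k_\ell(\bm x)=B_\ell(t)$, then $k_{\ell+1}(\bm x)\ge B_{\ell+1}(t)$.
\end{lem}

\begin{proof}
\textbf{Case 1. $t$ is an integer.}
Let $\Gamma(w):=\prod_{i=0}^{\ell-1}(1+iw)^{1/\ell}$ for $0<w\le1$. A balanced weighting on a clique of order $n\ge\ell$, scaled so that $\ell!\,k_\ell=1$, has
\[
\big((\ell-1)!\,k_{\ell-1},\ (\ell+1)!\,k_{\ell+1}\big)=\Big(\Gamma(w),\ \frac{1-w}{\Gamma(w)}\Big),\qquad w=\frac1{n-\ell+1}.
\]
We show that this curve is the graph of a decreasing convex function. The function $\Gamma$ is increasing, and the slope of the curve is $-1/(\Gamma\Gamma')-(1-w)/\Gamma^2$. So it suffices to show that $\Gamma^2$ is convex. Put $h_i:=i/(1+iw)$ for $0\le i\le\ell-1$, and let $\bar h$ be their mean. Since $h_i\ge\frac i{\ell-1}h_{\ell-1}$, we have $\max_ih_i=h_{\ell-1}\le2\bar h$. Thus
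\[
\frac{(\Gamma^2)''}{\Gamma^2}=4\bar h^2-\frac2\ell\sum_ih_i^2\ge4\bar h^2-2h_{\ell-1}\bar h\ge0 .
\]

Take the tangent at $n=t$ and rescale. We obtain $L(\bm z)=z_3+cz_1-c'$ with $c>0$, which vanishes at $(B_{\ell-1}(t),B_\ell(t),B_{\ell+1}(t))$ and is non-negative at $\bm k(\bm y)$ for every balanced $\bm y$ with $k_\ell(\bm y)=B_\ell(t)$. Apply Lemma \ref{lem:sym} with $\Pi=\{z_2=B_\ell(t)\}$ and $S=\Pi\cap\{z_1\le c'/c\}$. Its hypothesis holds, because $L(\bm z)<0$ and $z_3\ge0$ imply $z_1<c'/c$. So no weighting is bad. As $\bm k(\bm x)\in S$, we get $L(\bm k(\bm x))\ge0$, as required.

\smallskip
\textbf{Case 2. $r<t<r+1$ for an integer $r\ge\ell$.}
The functions $B_j$ are affine on $[r,r+1]$, and $B_{\ell-1}$ is strictly increasing there. Hence
\[
S:=\big\{(B_{\ell-1}(u),B_\ell(u),z):\ r\le u\le r+1,\ z\in\mathbb R\big\}
\]
is a closed strip in a plane $\Pi$, and $L:=z-B_{\ell+1}(u)$ extends to an affine function. By Case 1, no bad weighting has $u\in\{r,r+1\}$. So Lemma \ref{lem:sym} applies: if $\bm x$ is bad, there is a balanced bad weighting, on a clique of some order $n\ge\ell$, with $r<u<r+1$. For this weighting, $R_\ell(u)=k_\ell^{1/\ell}/k_{\ell-1}^{1/(\ell-1)}=R_\ell(n)$. Thus $u=n$ is an integer, a contradiction.
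\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:three}}]
Let $\omega$ be the clique number of $G$. Since $k_j(G)>0$, we have $\omega\ge j$. The Fisher--Ryan inequalities \cite{FR} state that $(k_\ell(G)/\binom\omega\ell)^{1/\ell}$ is non-increasing for $1\le\ell\le\omega$. So for $2\le\ell\le\omega+1$ there is a unique $t_\ell\in[\ell-1,\omega]$ with
\[
R_\ell(t_\ell)=k_\ell(G)^{1/\ell}\big/k_{\ell-1}(G)^{1/(\ell-1)}.
\]
We claim that $t_\ell\le t_{\ell+1}$ for $2\le\ell\le\omega$. This is clear if $t_\ell\le\ell$. Otherwise, some constant weighting of $G$ satisfies the hypotheses of Lemma \ref{lem:consec} at $t_\ell$, and the lemma gives $R_{\ell+1}(t_{\ell+1})\ge R_{\ell+1}(t_\ell)$.

The assumptions give $\prod_{\ell=i+1}^jR_\ell(t_\ell)\ge\prod_{\ell=i+1}^jR_\ell(t)>0$. Hence $t_j\ge t$, and in particular $s\le\omega+1$. It follows that
\[
k_s(G)^{1/s}=k_j(G)^{1/j}\prod_{\ell=j+1}^sR_\ell(t_\ell)\ge aB_j(t)^{1/j}\prod_{\ell=j+1}^sR_\ell(t)=aB_s(t)^{1/s}.
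\]
If $k_j(G)>a^jB_j(t)$, then $t_j>t$, and the last inequality is strict.
\end{proof}

\section{Proof of Theorem \ref{thm:clique}}

We first check the properties of $a$ and $b$. For $\alpha=a/\rho$, the first equation in \eqref{eq:ab} reads
\begin{equation}\label{eq:alpha}
\frac{2m}{\rho^2}=1+\frac1r+r(r-1)\Big(\alpha-\frac1r\Big)^2 .
\end{equation}
This is a decreasing bijection between $\alpha\in(\frac1r,\frac1{r-1}]$ and the range \eqref{eq:r} of $\rho^2/2m$. Hence $\nu:=\rho-(r-1)a\in[0,a)$ and $0\le b<a$. Also
\begin{equation}\label{eq:model}
\rho^2=(r-1)a\rho+rab,\qquad m=\binom r2a^2+rab .
\end{equation}
Conversely, for integers $0\le b<a$, the graph $K_{a,\dots,a,b}$ satisfies \eqref{eq:model} and $(r-1)a\le\rho<ra$. Its parameters are therefore $r,a,b$, and it attains equality in the theorem.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:clique}}]
We may assume that $4\le s\le r+1$. Put $t:=r+b/a\ge s-1$ and $c_j:=a^jB_j(t)$, so that $c_2=m$. We must show that $k_s(G)\ge c_s$.

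\smallskip
\textbf{Step 1: Moments of the extremal spectrum.}
Let $(a_1,\dots,a_{r+1}):=(a,\dots,a,b)$. Let $M$ be the matrix with zero diagonal and $M_{ij}=\sqrt{a_ia_j}$ for $i\ne j$. By \eqref{eq:model}, its eigenvalues are $\rho$, $-\nu$, and $-a$ with multiplicity $r-1$. Its principal minors of order $j$ sum to $(-1)^{j-1}(j-1)c_j$. So Newton's identities give
\begin{equation}\label{eq:moments}
\begin{gathered}
(r-1)a^2+\nu^2=2m-\rho^2,\qquad (r-1)a^3+\nu^3=\rho^3-6c_3,\\
(r-1)a^4+\nu^4=2m^2+12c_4-\rho^4 .
\end{gathered}
\end{equation}

\textbf{Step 2: The case $s=4$.}
If $k_3(G)>c_3$, then Theorem \ref{thm:three} with $(i,j,s)=(2,3,4)$ gives $k_4(G)>c_4$.

Suppose now that $k_3(G)\le c_3$. Let $\rho=\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $G$, and put $z_i:=|\lambda_i|$ for $i\ge2$. Then $\sum_{i\ge2}z_i^2=2m-\rho^2$, and
\begin{equation}\label{eq:cubes}
\sum_{i\ge2}z_i^3\ge-\sum_{i\ge2}\lambda_i^3=\rho^3-6k_3(G)\ge\rho^3-6c_3 .
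\end{equation}
By \eqref{eq:moments}, Lemma \ref{lem:power} applies with $k=r-1$. Together with Lemma \ref{lem:trace}, it gives
\begin{equation}\label{eq:fourth}
12k_4(G)\ge\rho^4+\sum_{i\ge2}z_i^4-2m^2\ge\rho^4+(r-1)a^4+\nu^4-2m^2=12c_4 .
\end{equation}

\textbf{Step 3: Larger cliques.}
For $s\ge5$, apply Theorem \ref{thm:three} with $(i,j)=(2,4)$. It gives $k_s(G)\ge c_s$, with equality only if $k_4(G)=c_4$.

\smallskip
\textbf{Step 4: Equality.}
Suppose that $k_4(G)=c_4$. By Step 2, we have $k_3(G)\le c_3$, and equality holds throughout \eqref{eq:fourth}. By Lemma \ref{lem:power}, the nonzero $z_i$ are $r-1$ copies of $a$, together with $\nu$ if $\nu>0$. Hence equality holds throughout \eqref{eq:cubes}, and so $\lambda_i\le0$ for all $i\ge2$.

By Smith's theorem \cite{Smi}, a graph with exactly one positive eigenvalue is complete multipartite apart from isolated vertices. Let the parts have sizes $n_1,\dots,n_d$, and put $v_i:=\sqrt{n_i}$. The nonzero eigenvalues of $G$ are those of the nonsingular matrix $\bm v\bm v^{\top}-\operatorname{diag}(n_i)$. So $d\le r+1$.

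An eigenvector $\bm y$ of this matrix for $-a$ satisfies $(n_i-a)y_i=v_i\,\bm v^{\top}\bm y$ for every $i$. If no $n_i$ equals $a$, the eigenspace has dimension at most one. Otherwise its dimension is $|\{i:n_i=a\}|-1$. Since $-a$ has multiplicity $r-1\ge2$, exactly $r$ parts have size $a$. By \eqref{eq:model}, the remaining part, possibly empty, has size $b$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:density}}]
By \eqref{eq:alpha} and $b/a=(1-(r-1)\alpha)/(r\alpha^2)$, the parameter $t=r+b/a$ is a continuous increasing function of $\xi=\rho^2/2m$. Hence $\varphi_s=B_s(t)/B_2(t)^{s/2}$ is continuous and non-decreasing, and the lower bound follows from Theorem \ref{thm:clique}.

For the upper bound, fix a small $\eta>0$ and take the parameters $a,b$ given by $m$ and $\rho^2=2(\xi+\eta)m$. Round the part sizes of $K_{a,\dots,a,b}$ down, and add isolated edges to reach size $m$. For large $m$, this graph has $\rho^2\ge2\xi m$ and at most $\varphi_s(\xi+\eta)m^{s/2}$ copies of $K_s$. Let $\eta\to0$.
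\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Vertices of large internal degree are ruled out in \cite{FLZ,CL}. In our range they do occur in extremal graphs. We therefore keep them, and compare the surplus that each one supplies with the number of copies of $F$ that it creates.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (i) and (ii)}]
Suppose that (i) or (ii) fails for some $\varepsilon$. Then there is a sequence of counterexamples $G$ with $m\to\infty$, where $q=o(m)$ in case (i) and $q$ is fixed in case (ii). In both cases $q(G)\ge0$, and $N_F(G)=o(m^{f/2})$ by Lemma \ref{lem:psi}(ii).

Fix $\gamma>0$, small in terms of $F$ and $\varepsilon$, and also in terms of $q$ in case (ii). Constants in $O(\gamma)$ depend only on $F$. All $o(\cdot)$ terms refer to $m\to\infty$ and are uniform over vertices and vertex sets.

\medskip
\textbf{Step 1: Removal of light edges.}
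Delete light edges one at a time, recomputing the eigenvector and discarding isolated vertices, until no light edge remains. Call the resulting graph $H$, and put $h:=e(H)$ and $n:=|H|$.

\begin{claim}\label{cl:H}
We have $q(H)\ge q(G)+\frac12(m-h)$ and $h=(1-o(1))m$.
\end{claim}

\begin{proof}
Deleting a light edge from a graph with $e$ edges lowers $\rho$ by at most $1/(4\sqrt e)$. As $\rho\le\sqrt{2e}$, it lowers $\rho^2$ by at most $\sqrt2/2$. So the surplus rises by at least $\frac43-\frac{\sqrt2}2>\frac12$.

Suppose that $\lceil\eta m\rceil$ edges were deleted, for some fixed $\eta\in(0,\frac12)$. The graph reached at that moment would have surplus at least $\eta m/2$. By Lemma \ref{lem:super} it would contain $\Omega(m^{f/2})$ copies of $F$, a contradiction.
\end{proof}

\textbf{Step 2: The partition and the Perron vector.}
By Lemma \ref{lem:stab}, $d(H,T)=o(m)$ for some $r$-partite Tur\'an graph $T$ with $V(T)\subseteq V(H)$. By Lemma \ref{lem:light}, $H$ has minimum degree $\Omega(p)$, so only $o(p)$ vertices lie outside $T$. Adding them to one class, we get a partition $U_1,\dots,U_r$ of $V(H)$ with $|U_i|=(1+o(1))p$. The complete $r$-partite graph $K$ with these parts satisfies $d(H,K)=o(p^2)$.

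For $v\in V(H)$, put
\[
\theta_i(v):=\frac{|N(v)\cap U_i|}{|U_i|},\qquad y_v:=\frac{|\bm\theta(v)|}{r-1}.
\]
Then $d_H(v)/n=\frac{r-1}ry_v+o(1)$. Let $\bm x$ be a non-negative unit eigenvector for $\rho:=\rho(H)$, and put $w_v:=x_v^2$ and $w(S):=\sum_{v\in S}w_v$.

\begin{claim}\label{cl:perron}
We have $\rho=(r-1+o(1))p$ and $\sqrt n\,x_v=y_v+o(1)$ for every $v$. Moreover, for every $S\subseteq V(H)$,
\[
\frac1{\sqrt n}\sum_{v\in S}x_v=\frac{|S|}n+o(1),\qquad w(S)=\frac{|S|}n+o(1).
\]
\end{claim}

\begin{proof}
The matrix $A(H)-A(K)$ has norm $o(p)$, and $\bm x^\top A(K)\bm x\le(1-\frac1r)(\sum_vx_v)^2$. Since $q(H)\ge0$, we get
\[
(r-1-o(1))p\le\rho\le\Big(1-\frac1r\Big)\Big(\sum_vx_v\Big)^2+o(p)\le\Big(1-\frac1r\Big)n+o(p).
\]
This gives the value of $\rho$, and shows that $\sum_vx_v=(1-o(1))\sqrt n$. Hence $\|\bm x-n^{-1/2}\bm 1\|_2=o(1)$, and the estimates for $S$ follow by the Cauchy--Schwarz inequality. Taking $S=N(v)$ in the eigenvalue equation gives the estimate for $x_v$.
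\end{proof}

Let $V_i$ be the set of vertices $v$ with $\theta_i(v)\le\gamma$ and $\theta_j(v)\ge1-\gamma$ for all $j\ne i$. These sets are disjoint. Put $X:=V(H)\setminus\bigcup_iV_i$.

Each vertex of $U_i\setminus V_i$ lies in $\Omega(\gamma p)$ pairs of $E(H)\triangle E(K)$. So $|X|=o(p)$ and $|U_i\triangle V_i|=o(p)$. In particular, $|N(v)\cap V_i|=(\theta_i(v)+o(1))p$ for every $v$, and only $o(p^2)$ pairs between different sets $V_i$ are non-adjacent. Also $y_v=1+O(\gamma)$ for $v\notin X$.

Call an edge \emph{internal} if it lies inside some $V_i$, and let $\ell$ be the number of internal edges.

\medskip
\textbf{Step 3: An upper bound on the surplus.}
The next claim follows Nikiforov's proof of Theorem \ref{thm:nik}, but retains the defect in the Cauchy--Schwarz inequality.

\begin{claim}\label{cl:surplus}
We have
\[
q(H)\le\Big(\frac{2(r-1)}r+O(\gamma)\Big)\ell+\frac{2p}r\sum_{v\in X}\big(g(\bm\theta(v))+o(1)\big).
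\]
\end{claim}

\begin{proof}
Put $z:=\rho/(2h)=(1+o(1))/n$. Since $\sum_{uv\in E(H)}x_ux_v=\rho/2$, expanding the square gives the identity
\begin{equation}\label{eq:identity}
\frac{q(H)}{4h}=\sum_{uv\in E(H)}w_uw_v-\frac{r-1}{2r}-\sum_{uv\in E(H)}(x_ux_v-z)^2 .
\end{equation}
We estimate the first sum in three parts, using Claim \ref{cl:perron}. As $w(X)=o(1)$, the edges between different sets $V_i$ contribute at most
\[
\frac{r-1}{2r}\big(1-w(X)\big)^2=\frac{r-1}{2r}-\frac{r-1}{rn}\sum_{v\in X}\big(y_v^2+o(1)\big).
\]
The internal edges contribute at most $(1+O(\gamma))\ell/n^2$. The edges meeting $X$ contribute at most
\[
\sum_{v\in X}w_v\,w(N(v))=\frac{r-1}{rn}\sum_{v\in X}\big(y_v^3+o(1)\big).
\]

In the last sum of \eqref{eq:identity}, keep only the edges with exactly one end in $X$. For $v\in X$ and $S=N(v)\setminus X$, we have
\[
\sum_{u\in S}(x_ux_v-z)^2=w_v\,w(S)-2zx_v\sum_{u\in S}x_u+z^2|S|=\frac{r-1}{rn}\big(y_v(y_v-1)^2+o(1)\big).
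\]
Since $-y^2+y^3-y(y-1)^2=y^2-y$, these estimates combine to give
\[
\frac{q(H)}{4h}\le\big(1+O(\gamma)\big)\frac{\ell}{n^2}+\frac{r-1}{rn}\sum_{v\in X}\big(y_v^2-y_v+o(1)\big).
\]
Finally, $4h=(2+o(1))r(r-1)p^2$, $n=(r+o(1))p$, and $(r-1)^2(y_v^2-y_v)=g(\bm\theta(v))$. The claim follows.
\end{proof}

Let $Y:=\{v\in X:|\bm\theta(v)|\ge r-1-\gamma/2\}$. By the minimum degree bound, $|\bm\theta(v)|$ is bounded away from $0$. So for large $m$, every $v\in X\setminus Y$ contributes a strictly negative term in Claim \ref{cl:surplus}. Thus
\begin{equation}\label{eq:upper}
q\le\Big(\frac{2(r-1)}r+O(\gamma)\Big)\ell+\frac{2p}r\Big(\sum_{v\in Y}g(\bm\theta(v))+o(|Y|)\Big).
\end{equation}

If $v\in Y$ had $\theta_i(v)<\gamma/2$ for some $i$, then $\sum_{j\ne i}(1-\theta_j(v))<\gamma$, and $v$ would lie in $V_i$. Hence Lemma \ref{lem:psi}(i) gives
\begin{equation}\label{eq:Ppos}
P_F(\bm\theta(v))\ge\kappa_F(\gamma/2)^f\qquad(v\in Y).
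\end{equation}

\textbf{Step 4: A lower bound on the number of copies.}

\begin{claim}\label{cl:count}
We have
\[
N_F(G)\ge\big(1-O(\gamma)\big)\Big(\kappa_F\ell p^{f-2}+p^{f-1}\sum_{v\in Y}P_F(\bm\theta(v))\Big).
\]
\end{claim}

\begin{proof}
Let $vv'$ be an internal edge, say in $V_1$, and let $(u,w,\phi)$ be a critical triple. There are $(1+o(1))p^{f-2}$ injections that send $u$ to $v$, $w$ to $v'$, and each other vertex $u'$ into $V_{\phi(u')}$. Of these, $O(\gamma)p^{f-2}$ send some edge of $F$ to a non-edge at $v$ or $v'$, and $o(p^{f-2})$ send some edge to another non-edge. Different triples give different injections. So $H-X$ contains at least $(1-O(\gamma))\kappa_Fp^{f-2}$ copies of $F$ whose only internal edge is $vv'$.

Now let $v\in Y$ and $u\in V(F)$, and let $\phi$ be a proper $r$-coloring of $F-u$. Send $u$ to $v$, each neighbor $w$ of $u$ into $N(v)\cap V_{\phi(w)}$, and each other vertex $w$ into $V_{\phi(w)}$. This gives $(\prod_{w\in N(u)}\theta_{\phi(w)}(v)+o(1))p^{f-1}$ injections, and all but $o(p^{f-1})$ of them are embeddings. Summing over $u$ and $\phi$ and using \eqref{eq:Ppos}, we find at least $(1-o(1))P_F(\bm\theta(v))p^{f-1}$ copies of $F$ that meet $X$ exactly in $v$.

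All these families of copies are pairwise disjoint, and the claim follows.
\end{proof}

\textbf{Step 5: Comparison of the two bounds.}
In case (i), put $\tau:=rq/(2p)$. By \eqref{eq:upper},
\[
\tau\le\sum_{v\in Y}g(\bm\theta(v))+\big(r-1+O(\gamma)\big)\frac\ell p+o(|Y|).
\]
Discard the terms with $g(\bm\theta(v))\le0$; the remaining vectors lie in $\Theta$. Then Lemma \ref{lem:psi}(ii), \eqref{eq:Ppos} and Claim \ref{cl:count} give
\[
\psi_F(\tau)\le\sum_{v\in Y}P_F(\bm\theta(v))+\big(1+O(\gamma)\big)\frac{\kappa_F\ell}p+o(|Y|)\le\big(1+O(\gamma)\big)\frac{N_F(G)}{p^{f-1}} .
\]
For small $\gamma$, this contradicts the choice of $G$.

In case (ii), we have $N_F(G)<(1-\varepsilon)\ell_q\kappa_Fp^{f-2}$. So Claim \ref{cl:count} and \eqref{eq:Ppos} force $Y=\varnothing$ and $\ell\le\ell_q-1$. If $\ell_q\ge2$, then $q>\frac{2(r-1)}r(\ell_q-1)$, which contradicts \eqref{eq:upper} for small $\gamma$. If $\ell_q=1$, then $\ell=0$, and Claims \ref{cl:H} and \ref{cl:surplus} force $X=\varnothing$ and $h=m$. Thus $G$ is $r$-partite with $q(G)\ge0$. By Theorem \ref{thm:nik} it is a regular complete $r$-partite graph, a contradiction.
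\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main} (iii)}]
Put $\tau:=rq/(2p)=o(p)$. By passing to subsequences, we may assume that $\tau\to\tau_0\in[0,\infty]$.

\smallskip
\textbf{Case 1. $\tau_0=0$, which includes fixed $q$.}
Let $N:=\lfloor p\rfloor$, and add a matching of size $\ell_q=o(N)$ inside one part of $T_{rN,r}$. If the resulting graph has $m'$ edges, then $\rho\ge2m'/(rN)$. So its surplus is at least
\[
\frac{4m'\ell_q}{(rN)^2}\ge2\Big(1-\frac1r\Big)\ell_q\ge q.
\]
It contains at most $\ell_q\kappa_FN^{f-2}+O(\ell_q^2N^{f-4})=(1+o(1))\ell_q\kappa_Fp^{f-2}$ copies of $F$. This matches (ii). When $q\to\infty$, it also matches (i), by Lemma \ref{lem:psi}(iii).

\smallskip
\textbf{Case 2. $\tau_0>0$.}
Fix a small $\eta>0$. For large $m$, there are $\bm\theta^1,\dots,\bm\theta^k\in\Theta$ with $k=O(\tau)=o(p)$ and
\[
\sum_jg(\bm\theta^j)\ge(1+\eta)\tau,\qquad\sum_jP_F(\bm\theta^j)\le\big(1+O(\eta)\big)\psi_F(\tau).
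\]
Indeed, if $\tau_0<\infty$, take a fixed nearly optimal list for $(1+2\eta)\tau_0$. If $\tau_0=\infty$, repeat one vector with $P_F/g\le(1+\eta)\mu_F$.

For an integer $N=(1+o(1))p$, form $G_N$ from $T_{rN,r}$ by adding $k$ pairwise non-adjacent vertices. The $j$th new vertex has $\lfloor\theta^j_iN\rfloor$ neighbors in the $i$th part. Then
\[
e(G_N)=\binom r2N^2+N\sum_j|\bm\theta^j|+O(k)=(1+o(1))m.
\]

Put $\rho_0:=(r-1)N$. Let $\bm x$ equal $1$ on the old vertices and $|\bm\theta^j|/(r-1)$ on the $j$th new vertex. Then $\bm x^\top\bm x=(1+o(1))rN$ and
\[
\bm x^\top A(G_N)\bm x-\rho_0\,\bm x^\top\bm x=\frac N{r-1}\sum_j|\bm\theta^j|^2+O(k).
\]
Using the Rayleigh quotient and $\rho^2\ge\rho_0^2+2\rho_0(\rho-\rho_0)$, we obtain
\[
q(G_N)\ge\frac{2N}r\Big(\sum_jg(\bm\theta^j)-o(k)\Big)\ge\big(1+\eta-o(1)\big)q .
\]
Every copy of $F$ uses a new vertex, so
\[
N_F(G_N)\le N^{f-1}\sum_jP_F(\bm\theta^j)+O(k^2N^{f-2})\le\big(1+O(\eta)\big)p^{f-1}\psi_F(\tau).
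\]

Finally, suppose that $\tau_0=\infty$. Take the largest $N$ with $e(G_N)\le m$, so that $m-e(G_N)=O(p)$. Make up the difference with a disjoint bipartite graph on $O(\sqrt p)$ vertices. This lowers the surplus by $O(p)=o(q)$ and creates only $O(kp^{f-3/2})=o(\tau p^{f-1})$ further copies of $F$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:ranges}}]
The condition $\rho(G)\ge(r-1)p+C$ is equivalent to $q(G)\ge2(r-1)pC+C^2$. So the lower bound in (i) follows from Theorem \ref{thm:main}(i). For the upper bound, apply Theorem \ref{thm:main}(iii) with $C+\eta$ in place of $C$, and use the continuity of $\psi_F$. Part (ii) follows from Theorem \ref{thm:main} and Lemma \ref{lem:psi}(iii).
\end{proof}

\section{Concluding remarks}

For $F=K_{r+1}$, Theorems \ref{thm:main} and \ref{thm:clique} together give an asymptotically sharp answer to Problem \ref{prob} at every scale of the surplus. They agree where they overlap: if $b=o(a)$, then $K_{a,\dots,a,b}$ has surplus $(2+o(1))ab$ and contains $a^rb$ copies of $K_{r+1}$.

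Three questions are not settled here. First, when $q=O(\sqrt m)$, our bounds are shown to be sharp only for suitable $m$, as in \cite{FLZ,CL}. The minimum for an individual $m$ presumably depends on the fractional part of $rp$. Second, for a general color-critical $F$ and a surplus of order $m$, we do not know the sharp constant. Third, Theorem \ref{thm:main} requires $\chi(F)\ge4$. For $\chi(F)=3$ the extremal graphs can be very unbalanced; see \cite{CLT,FLZ2,LLS} for recent results in that case.

\begin{thebibliography}{99}\small

\bibitem{BR} G. Blekherman, A. Raymond, The lower boundary of the $\{K_2,K_p,K_q\}$-profile, arXiv:2611.16140.

\bibitem{Bol} B. Bollob\'as, On complete subgraphs of different orders, Math. Proc. Cambridge Philos. Soc. 79 (1976) 19--24.

\bibitem{BN} B. Bollob\'as, V. Nikiforov, Cliques and the spectral radius, J. Combin. Theory Ser. B 97 (2007) 859--865.

\bibitem{CL} H. Chen, Y. Li, An edge-spectral supersaturation of Mubayi's theorem for color-critical graphs, arXiv:2607.01073.

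\bibitem{CLT} H. Chen, Y. Li, Q. Tang, Supersaturation in Nosal graphs: Triangles and books, arXiv:2607.16746.

\bibitem{FLZ} L. Fang, H. Lin, M. Zhai, Edge-spectral supersaturation and stability: Resolving a problem on color-critical subgraphs, arXiv:2603.14964.

\bibitem{FLZ2} L. Fang, H. Lin, M. Zhai, Edge-spectral supersaturation for tripartite color-critical graphs, arXiv:2608.04485.

\bibitem{FR} D. C. Fisher, J. Ryan, Bounds on the number of complete subgraphs, Discrete Math. 103 (1992) 313--320.

\bibitem{HT} P. Harremo\"es, F. Tops\o e, Inequalities between entropy and index of coincidence derived from information diagrams, IEEE Trans. Inform. Theory 47 (2001) 2944--2960.

\bibitem{HLZ} H. Li, H. Liu, Y. Zhang, A higher-order clique density theorem, arXiv:2607.06545.

\bibitem{LLZ} Y. Li, H. Liu, S. Zhang, More on Nosal's spectral theorem: Books and 4-cycles, J. Combin. Theory Ser. B (2026).

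\bibitem{LLS} J. Liu, Z. Lou, S. Sun, Sharp edge-spectral supersaturation for odd cycles, arXiv:2609.08077.

\bibitem{LS} L. Lov\'asz, M. Simonovits, On the number of complete subgraphs of a graph II, in: Studies in Pure Mathematics, Birkh\"auser, 1983, 459--495.

\bibitem{MWZ} J. Ma, T. Wang, T. Zhu, On clique-to-clique densities, arXiv:2606.31967.

\bibitem{Mub} D. Mubayi, Counting substructures I: Color critical graphs, Adv. Math. 225 (2010) 2731--2740.

\bibitem{Nik02} V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, Combin. Probab. Comput. 11 (2002) 179--189.

\bibitem{Nik09} V. Nikiforov, More spectral bounds on the clique and independence numbers, J. Combin. Theory Ser. B 99 (2009) 819--826.

\bibitem{Nik11} V. Nikiforov, The number of cliques in graphs of given order and size, Trans. Amer. Math. Soc. 363 (2011) 1599--1618.

\bibitem{Nik21} V. Nikiforov, On a theorem of Nosal, arXiv:2104.12171.

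\bibitem{NZ} B. Ning, M. Zhai, Counting substructures and eigenvalues I: Triangles, European J. Combin. 110 (2023) 103685.

\bibitem{PY} O. Pikhurko, Z. B. Yilma, Supersaturation problem for color-critical graphs, J. Combin. Theory Ser. B 123 (2017) 148--185.

\bibitem{Raz} A. A. Razborov, On the minimal density of triangles in graphs, Combin. Probab. Comput. 17 (2008) 603--618.

\bibitem{Rei} C. Reiher, The clique density theorem, Ann. of Math. 184 (2016) 683--707.

\bibitem{Smi} J. H. Smith, Some properties of the spectrum of a graph, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 403--406.

\bibitem{Zyk} A. A. Zykov, On some properties of linear complexes, Mat. Sbornik 24(66) (1949) 163--188.

\end{thebibliography}
\end{document}
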